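\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\W}[1]{\langle #1\rangle}
\newcommand{\any}{\langle\cdots\rangle}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\setlist{itemsep=1pt}

\title{Lehmer paths with prescribed ends:\\
Hamilton-laceability of neighbor-swap graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Verhoeff recently proved Lehmer's 1965 conjecture on listing the
permutations of a multiset by adjacent swaps. He showed that the graph
$N(S)$ of non-stutter words of signature $S$ has a Hamiltonian cycle
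outside two families of signatures. This article determines all $S$ for
which $N(S)$ is \emph{Hamilton-laceable}, that is, has a Hamiltonian path
between \emph{any} two words of opposite parity. With four or more colors
this always holds. With three colors it fails exactly at $(a,1,1)$, at
$(a,2,1)$, and at $(a,2,2)$ for odd $a$. With two colors it holds exactly
when both multiplicities are even and at least $4$, apart from three
trivial graphs. In the laceable cases every edge lies on a Hamiltonian
cycle, and both ends of a shortest Lehmer path can be prescribed. The proof
is an induction that glues blocks and cycles along sets of edges which a
Hamiltonian path can be made to meet. It uses no computer check.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Lehmer's conjecture and the ends of a traversal}

A \emph{signature} $S=(k_0,\dots,k_{K-1})$ prescribes how often each of $K$
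colors occurs in a word. The number $K$ is its \emph{arity}, and the order
of the entries is immaterial. The \emph{neighbor-swap graph} $G(S)$ joins
two words of signature $S$ if they differ by a swap of adjacent letters. It
is bipartite by the parity of the inversion number, and we call words of
different parity \emph{opposite}.

The two parity classes may differ in size. The surplus is the number of
\emph{stutters}, the words $aabb\cdots yy$ and $aabb\cdots yyz$, all of
which are even \cite{ruskey,v17}. Lehmer \cite{lehmer} conjectured that
$G(S)$ always has a Hamiltonian path with \emph{spurs}, which are one-step
excursions to a word and back; see also \cite[\S7.2.1.3]{knuth}. Verhoeff
\cite{v26} proved this by means of the graph $N(S)$ induced by the
non-stutters. His main theorem states that $N(S)$, for arity at least $2$,
has a Hamiltonian cycle unless $S$ is binary with an odd multiplicity or
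$S=(2k,1,1)$.

A Hamiltonian cycle provides paths only between words that are consecutive
on it. Parity permits much more. A bipartite graph with classes of equal
size is \emph{Hamilton-laceable}, or \emph{laceable} for short, if any two
opposite vertices are the ends of a Hamiltonian path. Tchuente
\cite{tchuente} showed that $G(1,\dots,1)$ is laceable for arity at least
$4$. We settle the question for all signatures.

\subsection{The result}

Call $S$ \emph{good} if one of the following holds:
\begin{itemize}
\item its arity is at least $4$;
\item its arity is $3$, and it is not $(a,1,1)$, not $(a,2,1)$, and not
$(a,2,2)$ with $a$ odd;
\item its arity is $2$, and both multiplicities are even and at least $4$.
\end{itemize}

\noindent\textbf{Main theorem} (Theorem~\ref{main}). \emph{Let $S$ have
arity at least $2$. Then $N(S)$ is Hamilton-laceable if and only if $S$ is
good or is one of $(1,1)$, $(2,1)$, $(2,2)$.}

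\medskip
Thus the Hamiltonian cycle of \cite{v26} is strengthened to laceability at
every signature where this is possible. For good $S$, a shortest walk
through all words between two given opposite non-stutters can be taken to
be a Lehmer path (Corollary~\ref{cor}).

\subsection{The proof in outline}

Fixing the last letter, or the first few letters, splits $N(S)$ into
blocks. For most signatures all blocks are laceable by induction, and a
degree count shows that a Hamiltonian path of one block contains an edge
along which the next block can be spliced in.

Next to the exceptional signatures some blocks are not laceable, and some
are not even Hamiltonian. There we grow a laceable graph from a core, one
cycle at a time. An end of the desired path that lies in the new cycle must
be able to \emph{escape}: to cover the cycle and then step into the old
graph. If both ends lie in the old graph, the new cycle is spliced in at a
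\emph{port}, a set of edges that the path can be required to meet. Each
cycle uses up one port and passes on others to its successors.

\subsection{Relation to prior work}

Stachowiak \cite{stachowiak} constructed Hamiltonian cycles at two or more
odd multiplicities, and Verhoeff \cite{v17,v26} completed the
classification. Splicing along a $4$-cycle and forcing edges at vertices of
small degree come from these papers. So do the decompositions by leading or
trailing letters and by the relative order of two colors. Induction over
laceable blocks is the standard route to laceability. It was applied to
multisets by Gregor, Merino and M\"utze \cite{gmm}, for the different graph
in which the first letter is exchanged with any other. We also use P\'osa's
rotations \cite{posa}, the sweep of the Steinhaus--Johnson--Trotter order,
and the usual zigzag cycles in prisms; see the survey \cite{mutze}.

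To our knowledge, the laceability of $N(S)$ has not been determined before
for multisets with repeated colors. Our proof does not use the all-even and
one-odd theorems of \cite{v26}, so it also gives a second proof of them for
good signatures.

\subsection{Organization}

Section~\ref{sec:prelim} introduces ports and the gluing lemma.
Section~\ref{sec:inh} lists the inherited results, and
Section~\ref{sec:tools} shows which pieces can be glued.
Sections~\ref{sec:red}--\ref{sec:even} contain the induction step.
Section~\ref{sec:main} assembles the theorem and proves that the exceptions
are real.

\section{Preliminaries}\label{sec:prelim}

\subsection{Words and sets of words}

Positions are numbered from $0$, and $\sigma_i$ swaps positions $i$ and
$i+1$. Positions $2i$ and $2i+1$ form a \emph{domino}, which is
\emph{mixed} if its letters differ. A stutter is a word with no mixed
domino, so there are no stutters if two multiplicities are odd. The graph
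$N(S)$ is \emph{balanced}: its parity classes have equal size. Inversion
sets embed $G(S)$ in a hypercube, so two words have at most two common
neighbors. If all multiplicities are even, then reversing words and
renaming colors preserve both parity and stutters.

We write $\W{R}$ for the set of all arrangements of a word or signature
$R$, and $\any$ for all arrangements of the letters of $S$ not yet used.
Juxtaposition is concatenation. A set of words is identified with the
subgraph it induces. Thus $0^k\W{12}$ is an edge, $\W{012}$ is a hexagon,
and $\W{01}\W{R}$ is the \emph{prism} $K_2\,\square\,G(R)$. The edges of a
prism in the direction of $K_2$ are its \emph{rungs}. A \emph{binary prism}
$\W{cd}\,u\,\W{p^kq^l}$, with $k,l\ge1$, has four \emph{corners}, the words
ending in $p^kq^l$ or $q^lp^k$. They have degree $2$, and their edges are
the \emph{corner edges}.

Two opposite sides of a $4$-cycle are \emph{mirrors} of each other. To
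\emph{stitch} a cycle onto a disjoint path or cycle is to replace an edge
of one and its mirror in the other by the remaining two sides.

\subsection{Ports and anchors}

\begin{definition}[Ports]
A \emph{port} of a graph $H$ is a set of edges of $H$. A port with just one
edge is a \emph{pin}. Let $\cP$ be a family of pairwise disjoint ports.
Then $H$ is \emph{laceable with ports $\cP$} if any two opposite vertices
$s,t$, the \emph{terminals}, are joined by a Hamiltonian path that uses an
edge of every port in $\cP$, except possibly of the pin $\{st\}$.
\end{definition}

An \emph{anchor} of a port $P$ is a vertex with at most one edge in $H$
outside $P$. A Hamiltonian path uses an edge of $P$ at every anchor that is
not a terminal. So a port with three anchors is met by every Hamiltonian
path of $H$. We call such a port \emph{forced}; it can be added to any
family of ports disjoint from it.

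The main example is a \emph{face}. If $A$ is a set of words with the same
content, each word of $Ac\W{R-c}$ has at most one neighbor in $A\W{R}$
outside $Ac\W{R-c}$. Hence the edges inside this face form a forced port,
provided that it has at least three words. The same holds for a prescribed
last letter.

\subsection{Gluing}

Let $H$ be laceable with ports $\cP\cup\{P\}$, and let $U$ be a balanced
graph disjoint from $H$. An \emph{exit} of a vertex of $U$ is a neighbor in
$H$ that is not an end of a pin in $\cP$. A vertex with an exit is
\emph{attached}. An \emph{escape} from $s\in U$ is a Hamiltonian path of
$U$ from $s$ to an attached vertex. An escape from an opposite pair
$s,t\in U$ consists of two disjoint paths, possibly single vertices, that
cover $U$ and lead from $s$ and $t$ to attached vertices.

\begin{lemma}[Gluing]\label{glue}
Let $\cQ$ be a family of disjoint ports of $U$. Assume the following, where
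each path and escape meets all ports of $\cQ$, except that an escape from
$s,t$ may miss the pin $\{st\}$.
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item Every edge of $P$ has a mirror in $U$ whose ends are joined by a
Hamiltonian path of $U$.
\item Every vertex and every opposite pair of $U$ has an escape.
\item If $P=\{e\}$ is a pin, some Hamiltonian path of $U$ leads from a
neighbor of an end of $e$ to a vertex with an exit not on $e$.
\end{enumerate}
Then $H\cup U$ is laceable with ports $\cP\cup\cQ$. We say that $U$ is
\emph{glued at $P$} and \emph{passes on} $\cQ$.
\end{lemma}

\begin{proof}
Suppose first that a terminal lies in $U$. Take an escape from the
terminals in $U$, and replace these terminals by the exits reached. As $U$
is balanced, we get two opposite vertices of $H$. They do not form a pin of
$\cP$. Join them by a Hamiltonian path of $H$ that meets the ports.

Now let $s,t\in H$. If $P\ne\{st\}$, take a Hamiltonian $s$--$t$ path of
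$H$ that meets the ports, and replace an edge of $P$ by a detour along the
path of (G1).

If $P=\{st\}$, we may assume that the path of (G3) starts at a neighbor of
$s$. Its exit $z$ is opposite to $s$, and $z\ne t$. A Hamiltonian $z$--$s$
path of $H$ that meets the ports ends with the edge $ts$. Go from $s$
through $U$ to $z$, and follow this path up to $t$.
\end{proof}

\begin{lemma}[Laceable blocks]\label{blocks}
Let $U$ be laceable with ports $\cQ\cup\{P'\}$, where neither $P$ nor $P'$
is a pin. Suppose the edges of $P$ have mirrors in $U$, those of $P'$ have
mirrors in $H$, and none of these edges and mirrors touches a pin. Then $U$
can be glued at $P$, passing on $\cQ$.
\end{lemma}

\begin{proof}
Laceability gives (G1). A vertex $s$ escapes to the end of an edge of $P'$
that is opposite to $s$. For a pair, delete an edge of $P'$ from a
Hamiltonian path between them.
\end{proof}

We say that $P$ and $P'$ \emph{link} the two graphs. By the lemma, laceable
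blocks that are linked in the pattern of a tree have a laceable union,
which keeps all unused ports.

\section{Inherited base results}\label{sec:inh}

\begin{theorem}[Binary signatures \cite{ehr,v17}]\label{binary}
$N(a,b)$ has a Hamiltonian path. It has a Hamiltonian cycle if and only if
$a$ and $b$ are both even.
\end{theorem}

\begin{theorem}[Stachowiak \cite{stachowiak}; see
{\cite[\S3.2]{v26}}]\label{stach}
If $S$ has arity at least $3$ and at least two odd multiplicities, and
$S\neq(2k,1,1)$, then $G(S)$ has a Hamiltonian cycle.
\end{theorem}

\begin{theorem}[Pruesse and Ruskey \cite{pr}]\label{pr}
If $R$ has arity at least $2$, then $K_2\,\square\,G(R)$ has a Hamiltonian
cycle.
\end{theorem}

\begin{theorem}[Tchuente \cite{tchuente}]\label{tch}
$G(1,1,1,1)$ is laceable.
\end{theorem}

\begin{lemma}[Verhoeff {\cite[\S7.1]{v26}}, with words reversed]\label{grid}
For even $k\ge4$, the graph $\W{0^k12}$ without the two words
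$0\W{12}0^{k-1}$ has a Hamiltonian cycle through the edge
$\{010^{k-1}2,\ 0010^{k-2}2\}$.
\end{lemma}

\section{Tools: cycles, rims and prisms}\label{sec:tools}

\subsection{Escapes from a cycle}

Keep $H$, $P$ and $U$ as above. Let $Z$ be an oriented Hamiltonian cycle of
$U$, and write $z^-$ and $z^+$ for the predecessor and successor of $z$. A
\emph{pivot} of an unattached vertex $z$ is a neighbor $y\notin\{z^-,z^+\}$
in $U$ such that $y^-$ and $y^+$ are attached. A vertex is \emph{safe} if
it is attached or has a pivot. We fix one pivot for each safe unattached
vertex.

\begin{lemma}[Rotation]\label{rot}
A vertex $s$ has an escape if $s^-$ is safe. An opposite pair $s,t$ has an
escape if $s^-$ and $t^-$ are safe, unless both are unattached and one is
the pivot of the other. The escape uses all edges of $Z$ except $s^-s$,
$t^-t$, and one edge at the pivot of each unattached vertex among
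$s^-,t^-$. The same holds with successors in place of predecessors.
\end{lemma}

\begin{proof}
For one terminal, start with the path $Z-s^-s$. For two, delete $s^-s$ and
$t^-t$ and add an auxiliary edge $st$, which gives a path from $s^-$ to
$t^-$. If an end $z$ is unattached, add the edge to its pivot $y$ and
delete the edge that leaves $y$ towards $z$. The other end stays fixed. The
pivot is not a terminal: it differs by definition from the terminal next to
$z$ on $Z$, and by parity from the other one. So an edge of $Z$ was
deleted, and the new end is $y^-$ or $y^+$.

Treat the other end in the same way. Its pivot is not $z$ by hypothesis and
not $y$ by parity, so again an edge of $Z$ is deleted. Finally remove the
auxiliary edge.
\end{proof}

\begin{lemma}[Attached cycles]\label{cyc}
Suppose $Z$ contains a mirror of every edge of $P$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If all vertices of $U$ are attached, then $U$ can be glued at $P$. It
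can pass on either any family of vertex-disjoint ports on $Z$ with at least
two edges each, or one pin on $Z$ that is not a mirror of an edge of $P$.
\item If all vertices but one are attached and $P$ is not a pin, then $U$
can be glued at $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For (G1) delete the mirror from $Z$. For one terminal delete one of its
two edges, sparing the pin. For (G3) delete one of the two edges next to
the mirror of $e$, again sparing the pin. The exit at the far end is not on
$e$, since two words have at most two common neighbors.

For a pair delete either $\{s^-s,t^-t\}$ or $\{ss^+,tt^+\}$. These two sets
are different and share no edge other than $st$, which takes care of a pin.
If the first choice destroys a port with two edges, then $s$ and $t$ lie on
that port. The second choice then spares one of its edges and touches no
other port.

(b) The unattached vertex is an end for at most one of the two
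orientations.
\end{proof}

A \emph{rim} is a path $F=f_1\cdots f_m$ on $Z$, preceded by a vertex $g_1$
and followed by a vertex $g_m$, with two properties. All vertices outside
$F$ are attached. For $1<j<m$, the vertex $f_j$ has a neighbor
$g_j\notin F$ that has no other neighbor in $F$.

\begin{lemma}[Rims]\label{rim}
Every vertex and every opposite pair of $U$ has an escape in each of the
following situations.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $Z$ has a rim with $m\ge4$ even, and $U$ is the disjoint union of
$U'$ and $U''$, where $U'$ has a Hamiltonian cycle through $g_1f_1f_2g_2$
and $U''$ has a Hamiltonian cycle $Z''$ with rim $f_3\cdots f_m$ and the
same vertices $g_3,\dots,g_m$. Here the escapes can be made to meet a given
port of two edges that lie on both $Z$ and $Z''$ and touch no $f_j$ or
$g_j$.
\item $U$ is a ladder with sides $f_1\cdots f_m$ and $g_1\cdots g_m$, from
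which one rung $f_\beta g_\beta$ with $4\le\beta\le m-3$ is missing, and
all $g_j$ are attached.
\end{enumerate}
\end{lemma}

\begin{proof}
In (b) let $Z$ be the perimeter. With the $g_j$ as pivots, every vertex is
safe except possibly $f_1$, $f_m$ and, in (b), $f_\beta$. No vertex lies
between two of these on $Z$, so single vertices escape by
Lemma~\ref{rot}. A pair escapes too, unless each terminal is next to one of
these vertices. Being opposite, the terminals are then next to different
ones.

In (a), one terminal is then $f_2$ or $g_1$, and the other is $f_{m-1}$ or
$g_m$. The first escapes in $U'$, and the second in $U''$, whose rim has
even length. Edges of the cycles are lost only at terminals and pivots. So
the given port is destroyed only if both terminals lie on it. Then all
their neighbors on $Z$ are attached, and the other orientation spares an
edge of the port.

In (b), we may assume by symmetry that one terminal is $f_2$ or $g_1$. It
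escapes in the square formed by the first two rungs. The other terminal
lies in the remaining ladder, where only $f_3$, $f_\beta$, $f_m$ can be
unsafe. The only vertex that can lie between two of them is $f_4$, and it
is not opposite to $f_2$ or $g_1$.
\end{proof}

\subsection{Prisms and cylinders}

\begin{lemma}[Traceable bases]\label{trace}
Let $G$ be bipartite with a Hamiltonian path $q_1\cdots q_m$, $m\ge2$. Let
$s,t$ be opposite vertices of $K_2\,\square\,G$ that are not the two copies
of a cut vertex of $G$. Then there is a Hamiltonian $s$--$t$ path. It can
be chosen to contain the edge $e=(0,q_1)(0,q_2)$, unless $(0,q_1)$ is a
terminal.
\end{lemma}

\begin{proof}
Let $s$ lie over $q_i$ and $t$ over $q_j$, with $i<j$. Go from $s$ to the
first rung, and return in the other layer to the other copy of $q_i$.
Zigzag through the rungs between $q_i$ and $q_j$. By parity we arrive at
the copy of $q_j$ other than $t$. Go on to the last rung and return to $t$.
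This path contains $e$ unless $s=(0,q_1)$.

If $st$ is the first or last rung, use the perimeter of the ladder. If it
is the rung over another vertex $q_i$, there is an edge $q_hq_j$ with
$h<i<j$. The prism over the even cycle $q_h\cdots q_j$ has two zigzag
cycles through all its rungs, and one of them contains $e$ if $h=1$.
Replace the rungs over $q_h$ and $q_j$ by detours around the two ends of
the ladder, and delete $st$.
\end{proof}

We need two facts about cut vertices. Arrange $G(R)$ in levels by inversion
number. Every word has monotone paths to the unique lowest and highest
words. So neither these two words, nor a word that shares its level with
another, is a cut vertex. The level sizes are the coefficients of a
$q$-multinomial coefficient, hence symmetric and unimodal. Therefore
$\W{0^k12}$ has no cut vertex, and for $k,l\ge3$ the only cut vertices of
$\W{0^k1^l}$ are the neighbors of $0^k1^l$ and $1^l0^k$.

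\begin{lemma}[Laceable products]\label{prod}
\mbox{}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $R$ has arity at least $3$, then $K_2\,\square\,G(R)$ is laceable.
For $R=0^k12$, either copy of the edge $0^k\W{12}$ may be required as a
pin.
\item For $k,l\ge1$, the \emph{cylinder} $C_6\,\square\,\W{0^k1^l}$ is
laceable. If $l=1$ and $k\ge2$, any edge of an end hexagon may be required
as a pin.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let the letter $2$ sweep back and forth through the words $0^k1$,
$0^{k-1}10$, \dots, $10^k$. This gives a Hamiltonian path of $\W{0^k12}$
that starts $0^k12,\,0^k21$. Exchanging $1$ and $2$ gives one that starts
$0^k21,\,0^k12$. Lemma~\ref{trace} now settles $R=0^k12$, including the
pin.

For other $R$, use induction and split by the first letter of the base
word. The blocks of $c$ and $d$ are linked by the faces whose base words
start with $cd$ and $dc$. All blocks are laceable unless $R=0^k1^l2$ with
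$k,l\ge2$. In that case link the blocks of $0$ and $1$. The block of $2$ is
a binary prism, Hamiltonian by Theorem~\ref{pr}, and all its vertices are
attached. The mirrors of its corner edges form a port, with the four
vertices over $020^{k-1}1^l$ and $121^{l-1}0^k$ as anchors. Apply
Lemma~\ref{cyc}.

(b) For $l=1$, two consecutive hexagons form a laceable prism by
Lemma~\ref{trace}. Add the others one at a time by Lemma~\ref{cyc}, the
one with the pin last. As the port take five edges of the preceding
hexagon, omitting the mirror of the pin; it has four anchors. For
$k,l\ge2$, split by the first letter of the base word and link the two
blocks by their faces.
\end{proof}

\subsection{Staircases, and an auxiliary cycle}

\begin{lemma}[Staircases]\label{stair}
Let $k,l\ge2$ and $U=\W{cd}\,u\,\W{p^kq^l}$, possibly with a fixed prefix.
Put
\[
L_j=\W{cd}\,u\,p^jq\,\W{p^{k-j}q^{l-1}}\qquad(0\le j\le k).
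\]
Suppose that all vertices of $L_0$ and one of the two vertices of $L_k$ are
attached. Suppose also that $P$ is not a pin and that its edges have corner
edges of $L_0$ as mirrors. Then $H\cup U$ is laceable with ports $\cP$.
\end{lemma}

\begin{proof}
For $j<k$ the set $L_j$ is a binary prism, so it has a Hamiltonian cycle,
which contains all corner edges. For $j\ge1$, swapping the displayed $q$
with the preceding $p$ attaches all of $L_j$ to $L_{j-1}$. For $1\le j<k$
this swap mirrors the two non-rung edges at the corners ending in
$p^{k-j}q^{l-1}$ onto corner edges of $L_{j-1}$. So Lemma~\ref{cyc}(a)
glues $L_0,\dots,L_{k-2}$ in turn, each passing on these two edges. Insert
the edge $L_k$ into the cycle of $L_{k-1}$ in place of its mirror, which is
a corner rung. The resulting cycle has at most one unattached vertex, and
Lemma~\ref{cyc}(b) applies.
\end{proof}

For even $k\ge2$, let $V_k$ be the set of words of $\W{0^k112}$ that do not
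start with $2$. The words $020^{k-1}11$, $1210^k$ and $120^k1$ have degree
$2$ in $V_k$. So every Hamiltonian cycle of $V_k$ contains the edges
\begin{gather*}
\alpha_1=\{020^{k-1}11,\ 020^{k-2}101\},\qquad
\alpha_2=\{1210^k,\ 12010^{k-1}\},\\
\alpha_3=\{120^k1,\ 120^{k-1}10\}.
\end{gather*}

\begin{lemma}[After {\cite[\S7 and Appendix A.1]{v26}}]\label{V}
$V_k$ has a Hamiltonian cycle through the edge $10^k\W{12}$.
\end{lemma}

\begin{proof}
For $k=2$ take the cycle
\begin{center}\ttfamily\footnotesize
12100 12010 12001 10201 10210 10120 01120 01102 01012 00112 00121 00211\\
02011 02101 02110 01210 01201 01021 10021 10012 10102 11002 11020 11200.
\end{center}
For $k\ge4$, the set $0\W{0^{k-1}112}$ has a Hamiltonian cycle by
Theorem~\ref{stach}. It contains the edges $\{01120^{k-1},01210^{k-1}\}$
and $\{0110^{k-1}2,01010^{k-2}2\}$, whose first ends have degree $2$. At
the first edge insert the two words $10\W{12}0^{k-1}$. At the second stitch
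on the cycle of Lemma~\ref{grid}, prefixed by $1$. That cycle contains the
edge $10^k\W{12}$, because $0^k12$ has degree $2$.
\end{proof}

\section{Three reductions}\label{sec:red}

Throughout Sections~\ref{sec:red}--\ref{sec:even}, $S$ is a good signature
of length $n$. We assume inductively that $N(S')$ is laceable for every
good $S'$ that is shorter, or has the same length and smaller arity. A
\emph{singleton} is a color of multiplicity $1$.

\begin{proposition}[Last letter]\label{last}
$N(S)$ is laceable in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $S$ has arity at least $4$ and at most one odd multiplicity;
\item $S$ has arity at least $3$, has no singleton, does not have exactly
two odd multiplicities, and is not $(a,2,2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The number of odd multiplicities is not two, so $N(S)$ is the union of the
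blocks $N(S-c)\,c$. Each $S-c$ is good. Indeed, if the arity drops from $4$
to $3$, then $S-c$ is all even. If $S$ has arity $3$, then $S-c$ can fail
to be good only for $S=(a,2,2)$, or for $S=(a,3,2)$ with $a$ odd.

Fix a color $x$, the one of odd multiplicity if there is exactly one. Link
its block to the block of each $d\ne x$ through the words $w\,dx$ and
$w\,xd$. If $n$ is even or there are no stutters, all these words are
non-stutters and we use the two faces.

Otherwise $S-x$ is all even and has at least three colors. In each of the
two blocks, take as the port those edges of the face whose mirrors lie in
$N(S)$. If the first and last dominoes of $wd$ are both mixed, then $wd$ is
not adjacent to a stutter, since one swap cannot change both dominoes. Such
a $w$ gives an anchor in each block. There are at least four of them: take
$wd\in\W{de}\any\,ed$ for two choices of $e$. Apply Lemma~\ref{blocks}.
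\end{proof}

\begin{proposition}[Two odd multiplicities]\label{twoodd}
If $S$ has exactly two odd multiplicities, has no singleton, and is not
$(a,3,2)$, then $N(S)$ is laceable.
\end{proposition}

\begin{proof}
Let $x,y$ be the colors of odd multiplicity, and let $z$ range over the
others. Partition $N(S)=G(S)$ into the blocks
\[
B=\W{xy}\any,\quad xx\any,\quad yy\any,\quad xz\any,\quad yz\any,\quad
z\any .
\]
The prism $B$ is laceable by Lemma~\ref{prod}. The other blocks have good
signatures and no stutters.

For $c=x$ and $c=z$, the swap $\sigma_1$ matches $xyc\any\subset B$ with
the face $xcy\any$ of the block $xc\any$. The edges inside $xyc\any$ form a
forced port of $B$, with the words $xycc\any$ as anchors. This links $B$ to
$xx\any$ and to each $xz\any$. In the same way $B$ is linked to $yy\any$.
Finally, $\sigma_0$ matches all of $xz\any$ and $yz\any$ with two faces of
$z\any$. In $xz\any$ we use for this link the edges not inside $xzy\any$.
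The ports of each block are disjoint, and the links form a tree.
\end{proof}

\begin{proposition}[Merging two colors]\label{merge}
Let $S$ have arity at least $4$, at least two odd multiplicities, and a
singleton $x$. If $S$ is neither $(a,1,1,1)$ nor $(2,2,1,1)$, then $N(S)$
is laceable.
\end{proposition}

\begin{proof}
Let $z$ be a color of least even multiplicity. If there is none, let
$z\ne x$ have least multiplicity. Recoloring $x$ as $z$ gives a signature
$S'$ of smaller arity that still has at least two odd multiplicities.
Suppose $S'$ is not good; then it has arity $3$. If $k_z$ is even, the two
untouched multiplicities are $1,1$ or $1,2$, and in the second case
$k_z=2$. If all multiplicities of $S$ are odd, an untouched one is $1$, and
so $k_z=1$. This leaves only the two excluded signatures. Hence $S'$ is
good.

For $0\le j\le k_z$, the words in which exactly $j$ letters $z$ precede $x$
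form a copy of $G(S')$. Copies $j-1$ and $j$ are matched on the words of
$S'$ whose $j$th and $(j+1)$st letters $z$ are adjacent. Let $P_j$ consist
of the edges, other than $\sigma_j$, at the words that begin with exactly
$j+1$ letters $z$. These words are anchors of $P_j$, and there are at least
three of them because $S'$ is good. The ports $P_j$ are pairwise disjoint,
and $P_j$ links copies $j-1$ and $j$.
\end{proof}

\section{The remaining signatures of arity four}\label{sec:four}

\begin{proposition}\label{a111}
$N(a,1,1,1)$ is laceable for every $a\ge1$.
\end{proposition}

\begin{proof}
The case $a=1$ is Theorem~\ref{tch}. Let $(c,d,e)$ run through the three
cyclic shifts of $(1,2,3)$. We show that the graph without the hexagon
$\W{123}0^a$ is laceable with the pin $\W{12}030^{a-1}$. That hexagon is
attached by $\sigma_2$, so Lemma~\ref{cyc} then glues it at the pin.

For $a=2$, start with the laceable block $0\any$. Glue the hexagon
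$c0\W{0de}$, passing on the pin $c0d\W{0e}$. Its port consists of the five
edges of the face $0c\W{0de}$ other than the mirror of this pin, and has
four anchors. Then glue the three squares $\W{cd}0\W{0e}$, which are
attached by $\sigma_1$, at these three pins. The square $\W{12}0\W{03}$
passes on the required pin.

For $a\ge3$ the blocks are $00\any$, the prisms $\W{0c}0\any$, and the
cylinders $\W{0cd}\W{0^{a-1}e}$. All are laceable, and by
Lemma~\ref{prod}(b) one cylinder supplies the pin. First link each prism
$\W{0c}0\any$ to the face $00c\any$ of the block $00\any$. Its port for
this link consists of the edges of $0c0\any$ that are not inside
$0c0d\any$. Then glue the cylinder $\W{0cd}\any$ at the face
$\W{0c}0d\any$, using Lemma~\ref{blocks}. The cylinder's own port consists
of the edges inside $\W{0c}d0\any$ or inside $\W{0d}c0\any$. They have
mirrors in the prisms under $\sigma_2$. The port is forced, with the words
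$\W{0c}d00\any$ and $\W{0d}c00\any$ as anchors.
\end{proof}

\begin{proposition}\label{2211}
$N(2,2,1,1)$ is laceable.
\end{proposition}

\begin{proof}
Link the laceable blocks $0\any$ and $1\any$ by their faces. The words that
start with $20$ or $21$ form a copy of $V_2$, with prefix $2$ and singleton
$3$, and are attached by $\sigma_0$. The four words $20w$ with
$w\in\{0113,0311,3011,3110\}$ have degree $2$ in this copy. The mirrors of
their edges form a port of $0\any$ with the four anchors $02w$. So
Lemmas~\ref{V} and~\ref{cyc} glue this copy, passing on
$\{\alpha_1,\alpha_2\}$. Glue the words that start with $30$ or $31$ in the
same way. What remains is the binary prism $\W{23}\W{0011}$. It is attached
by $\sigma_1$, which mirrors $\alpha_1$ and $\alpha_2$ onto two of its
corner edges. Apply Lemma~\ref{cyc} once more.
\end{proof}

\section{\texorpdfstring{The family $(a,b,1)$}{The family (a,b,1)}}
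\label{sec:ab1}

\begin{proposition}\label{ab1}
$N(a,b,1)$ is laceable for all $a,b\ge3$.
\end{proposition}

Suppose first that $a$ and $b$ are even. The blocks ending in $0$ and in
$1$ are laceable and are linked by their faces. The block $N(a,b)\,2$ is
Hamiltonian and is attached by the last swap. The words $01^b0^{a-1}$,
$0^{a-1}1^b0$, $10^a1^{b-1}$ and $1^{b-1}0^a1$ have degree $2$ in $N(a,b)$.
Their exits are anchors of the port formed by the mirrors of their edges.
So Lemma~\ref{cyc} applies.

For the rest of the section $a$ or $b$ is odd, so there are no stutters.

\subsection{The core}

Put
\[
H_1=\W{01}1\any,\qquad C_1=\W{012}1\any,\qquad
E_1=11\any\,\cup\,\W{12}1\any .
\]
Define $H_0$, $C_0$, $E_0$ by exchanging the colors $0,1$ and the numbers
$a,b$. The first three letters show that these six sets partition $G(S)$.
The prism $H_1$ and the cylinder $C_1$ are laceable by Lemma~\ref{prod}. We
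give them the following disjoint ports, and we give $H_0$ and $C_0$ the
symmetric ones.

\begin{itemize}
\item The face $\W{01}12\any$ of $H_1$ and the set $\W{01}21\any$ of $C_1$
carry forced ports that link $H_1$ and $C_1$.
\item The edges of the face $\W{012}10\any$ that have an end in
$\W{02}110\any$ form a forced port of $C_1$. With its counterpart it links
$C_1$ and $C_0$.
\item If $b\ge5$, the edges of $101\any$ that are not inside $1012\any$
form a forced port of $H_1$.
\item If $b=3$, the edge $1010^{a-1}\W{12}$ is a pin of $H_1$, by
Lemma~\ref{prod}(a).
\item If $b\ge4$, let $X_1=\W{12}10\W{0^{a-1}1^{b-2}}$. The mirrors of its
corner edges under $\sigma_2$ form a port $P_1$ of $C_1$ with four anchors.
\item If $b=3$ and $a$ is even, let $P_1$ consist of the three edges inside
$\W{12}01\any$ at the two words $\W{12}010^{a-1}1$.
\end{itemize}

The last port has only these two anchors, so we must consider the case that
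they are the terminals. They form an edge of an end hexagon of $C_1$.
Stitch consecutive hexagons together, the last two at an edge that contains
exactly one terminal. Deleting the edge between the terminals leaves a
Hamiltonian path that meets $P_1$.

By Lemma~\ref{blocks}, the core $H_0\cup C_0\cup C_1\cup H_1$ is laceable
with the ports of the last four items. We now add $E_1$, using only ports
and exits in $H_1\cup C_1\cup E_1$. The set $E_0$ is then added
symmetrically.

If $b\ge5$, the block $11\any$ is laceable. Link its face $110\any$ to
$H_1$. Then add $\W{12}1\W{1^{b-2}0^a}$ by Lemma~\ref{stair}, with $p=1$
and $q=0$. Here $L_0=X_1$ is attached to $C_1$, the port is $P_1$, and
$121^{b-1}0^a$ is attached to $11\any$. It remains to treat $b=3$, and
$b=4$ with $a$ odd.

\subsection{\texorpdfstring{The cases $b=3$ and $b=4$}{The cases b=3 and b=4}}

For a binary word $w$, let $w[h]$ be $w$ with the letter $2$ inserted at
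position $h$, the \emph{height}. The words $w[0],\dots,w[n-1]$ form a path,
the \emph{column} of $w$. If $w'=\sigma_i(w)\ne w$, then $w[h]$ and $w'[h]$
are adjacent for every $h\ne i+1$. Consider the columns of
\[
w_k=1^{b-1}0^k10^{a-k}\qquad(0\le k\le a).
\]
Columns $k$ and $k+1$ are joined at every height except $b+k$.

For $b=3$ these columns make up $E_1$. For $b=4$ the rest of $E_1$ consists
of three Hamiltonian sets,
\[
X_1,\qquad X_2=11\W{02}\W{0^{a-1}11},\qquad X_3=110\,V_{a-1},
\]
which we glue in this order by Lemma~\ref{cyc}(a).
\begin{itemize}
\item $X_1$ is attached to $C_1$ and is glued at $P_1$. It passes on its
two corner edges inside $1210\any$, whose mirrors are corner edges of
$X_2$.
\item $X_2$ is attached to $H_1\cup X_1$ by $\sigma_1$. It passes on its
two corner edges inside $1102\any$, whose mirrors are $\alpha_1$ and
$\alpha_2$ in $X_3$.
\item $X_3$ is attached to $H_1$. It passes on the pin
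$11010^{a-1}\W{12}$, which lies on the cycle of Lemma~\ref{V}.
\end{itemize}
For both values of $b$ we now have the pin $e=1^{b-2}010^{a-1}\W{12}$,
whose mirror is the edge $w_a[n-2]\,w_a[n-1]$. Every vertex $w_k[h]$ with
$k\ge1$ and $h\ne b-1$ is attached through the column of
$\sigma_{b-2}(w_k)$.

Next we glue columns $2,\dots,a$. They pass on the port $Q$ formed by the
$a+b-2$ edges of column $2$ that avoid height $b+1$.

\emph{Odd $a$.} Pair the columns as $(2,3),\dots,(a-1,a)$, and take the
perimeter of each pair. Stitch consecutive pairs together at heights $0$
and $1$. This gives a cycle through $Q$ and the mirror of $e$. Only the
vertices at height $b-1$ may be unattached. They are at distance at least
$3$ on the cycle, and each has the vertex of the same height in the paired
column as a pivot. If $s^-$ and $t^-$ are both unattached, then $s^+$ and
$t^+$ are attached. So Lemma~\ref{rot} gives escapes that lose at most
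three edges, while $|Q|\ge4$. For (G3), delete the edge
$w_{a-1}[n-1]\,w_a[n-1]$. Hence these columns can be glued at $e$.

\emph{Even $a$, so $b=3$.} Form the same cycle on columns $2,\dots,a-1$.
For $h=0,2,\dots,n-4$, insert the edge $w_a[h]\,w_a[h+1]$ in place of its
mirror in column $a-1$. The new cycle contains $Q$ and the mirrors of all
three edges of $P_1$. Only the vertices $w_k[2]$ may be unattached. For
$k\le a-3$ they have pivots as before. The vertex $w_{a-1}[2]$ has the
pivot $w_{a-1}[3]$, and $w_a[2]$ has the pivot $w_a[1]$.

So at most $w_{a-2}[2]$ is unsafe, and one orientation avoids it as an end.
If the two ends are then unattached and one is the pivot of the other, they
lie in paired columns with $k\le a-3$, and the other orientation has two
attached ends. Thus escapes exist that lose at most four edges, while
$|Q|\ge5$. Glue this cycle at $P_1$. Then glue the two remaining words
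$w_a[n-2]$, $w_a[n-1]$ at $e$. Conditions (G1) and (G2) are trivial, and
the exit $w_{a-1}[n-1]$ gives (G3).

\medskip
Finally, columns $0$ and $1$ form a ladder whose rung at height $b$ is
missing. It has $b\ge3$ rungs on one side of the gap and $a\ge3$ on the
other. All of column $1$ is now attached, since $w_1[b-1]$ is adjacent to
$w_2[b-1]$. The edges of $Q$ have mirrors on the perimeter. So
Lemmas~\ref{rim}(b) and~\ref{glue} glue this ladder at $Q$. This proves
Proposition~\ref{ab1}.\qed

\section{\texorpdfstring{The family $(a,3,2)$}{The family (a,3,2)}}
\label{sec:a32}

\begin{proposition}\label{a32}
$N(a,3,2)$ is laceable for odd $a\ge3$.
\end{proposition}

\begin{proof}
We use the blocks of Proposition~\ref{twoodd}:
\[
T=2\any,\qquad B=\W{01}\any,\qquad A_c=c2\any,\qquad D_c=cc\any
\qquad(c=0,1).
\]
The blocks $T$ and $B$ are laceable. For $a\ge5$ so are $A_0$ and $D_0$,
which we link to $T$ and to $B$, respectively, as in that proof. For $a=3$
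they are treated like $A_1$ and $D_1$ below, with $0$ and $1$ exchanged.

Start with $T$. The block $A_1=12\W{0^a112}$ is Hamiltonian by
Theorem~\ref{stach} and is attached by $\sigma_0$. It has six vertices of
degree $2$, and their exits are anchors for the mirrors of their edges. So
Lemma~\ref{cyc} glues $A_1$. It passes on two ports, both made of edges at
vertices of degree $2$. The first consists of the two edges of the path
$120^a\W{112}$. The second is
\[
P=\bigl\{\{12\,110^a2,\ 12\,1010^{a-1}2\},\
\{12\,1120^a,\ 12\,1210^a\}\bigr\}.
\]
Glue $B$ at the first port by Lemma~\ref{blocks}. Its own port consists of
the edges inside $102\any$, with the anchors $1022\any$.

It remains to add $D_1$. We omit its prefix $11$, so that
$D_1=\W{0^a122}$. Every word of $D_1$ that does not start with $1$ is
attached to $B\cup A_1$. Now let $w[h]$ denote insertion of the letter $1$
at height $h$, where $0\le h\le r=a+2$. Put $w_k=20^k20^{a-k}$ for
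$0\le k\le a$. Then $D_1$ is the disjoint union of three sets:
\begin{itemize}
\item the union $Y$ of the columns of $w_0,\dots,w_a$;
\item the set $X=0V_{a-1}$, with the colors $1$ and $2$ exchanged in
$V_{a-1}$;
\item the binary prism $\Pi=\W{01}\W{0^{a-1}22}$.
\end{itemize}

Consecutive columns are joined at heights $0$, $1$ and $r$. So any even
number of consecutive columns has a Hamiltonian cycle that runs along
height $0$ and returns by sweeping heights $1,\dots,r$ of one column after
another. Take this cycle on $Y$, and stitch on the cycle of Lemma~\ref{V}
for $X$ at the edge $w_a[r-1]\,w_a[r]$. The result has a rim of even length
$a+1\ge4$, with $f_j=w_{j-1}[0]$ and $g_j=w_{j-1}[1]$. The same
construction on the first two columns, and on the other columns together
with $X$, gives the splitting required in Lemma~\ref{rim}(a). The mirrors
of the edges of $P$ are $w_a[1]\,w_a[2]$ and $w_0[1]\,w_0[2]$, which lie on
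the cycle. So $X\cup Y$ can be glued at $P$, passing on the port
$\{\alpha_2,\alpha_3\}$ of $X$.

Finally apply Lemma~\ref{stair} to $\Pi$, with $p=0$ and $q=2$. In
$L_0=\W{01}2\W{0^{a-1}2}$, the words starting with $0$ are attached to $B$,
and those starting with $1$ are attached to the rim. The mirrors of
$\alpha_2$ and $\alpha_3$ are corner edges of $L_0$. The word
$010^{a-1}22$ is attached to $B$.
\end{proof}

\section{Two all-even families}\label{sec:even}

In this section we fix the terminals $s,t$. Reversal is an automorphism of
$N(S)$, and we use it to avoid a few inconvenient terminals.

\begin{proposition}\label{a22}
$N(a,2,2)$ is laceable for even $a\ge2$.
\end{proposition}

\begin{proof}
Partition $N(S)$ into the three prisms $B_{cd}=\W{cd}\any$ and the three
blocks $D_c=cc\,N(S-c-c)$. Call $D_c$ \emph{thin} if $k_c=2$. A thin block
is Hamiltonian by Theorem~\ref{binary}, and $\sigma_1$ attaches all its
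words to the prisms. For $a\ge4$ the block $D_0$ is laceable by induction,
and its words outside $000\any$ are attached.

For each thin $D_c$ we \emph{mark} a word $v_c$, each in a different prism.
Put $v_1=101220^{a-1}$. For $a\ge4$ put $v_2=202110^{a-1}$. For $a=2$ put
$v_2=212001$ and $v_0=020112$. These words differ only by a renaming of
colors. Let $e_c=\{v_c,\sigma_4(v_c)\}$. The word $\sigma_1(v_c)$ has
degree $2$ in $D_c$, so the mirror of $e_c$ lies on every Hamiltonian cycle
of $D_c$.

The base $\W{0^{a-1}122}$ of $B_{01}$ has a Hamiltonian path that starts
$1220^{a-1},\,12020^{a-2}$. For $a\ge4$, open a Hamiltonian cycle at the
vertex $1220^{a-1}$ of degree $2$. For $a=2$, sweep $0$ through $122$,
$212$, $221$. None of the three bases has a cut vertex. So, by
Lemma~\ref{trace}, each prism is laceable, and its path can be made to
contain its edge $e_c$ unless $v_c$ is an end.

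The marked words and their reversals all have the same parity, and no
reversal is marked. Reversing both terminals if necessary, we may assume
that neither is marked. Let the terminals in the blocks $D_c$ escape to the
prisms. In a thin block we cut the cycle. In a laceable $D_0$ we argue as
in Lemma~\ref{blocks}, with the face of words starting $001$. We obtain
opposite words $s',t'$ in the prisms, and $v_c$ is one of them only if
$D_c$ has been covered.

For $\{c,d,e\}=\{0,1,2\}$, the swap $\sigma_1$ matches
$cde\any\subset B_{cd}$ with $ced\any\subset B_{ce}$. Thus each prism has
two disjoint \emph{contact sets}, one towards each other prism. They
contain no marked word. The edges inside the contact set $cde\any$ have the
words $cdee\any$ as anchors, and there are at least two of these.

If $s'$ and $t'$ lie in different prisms, pass from the first to the second
through the third, covering each by a Hamiltonian path. Suppose they lie in
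the same prism. One of its anchors is not an end, so its path has an edge
inside a contact set. Replace this edge by a Hamiltonian path of the
adjacent prism between the ends of the mirror. That path has an edge inside
its other contact set, and there we insert the third prism. In both cases
the resulting path contains $e_c$ for every uncovered thin $D_c$, and we
stitch on the cycle of $D_c$.

If $a\ge4$ and $D_0$ is uncovered, consider the edges of $B_{01}$ inside
$0100\any$. They have the anchors $01000\any$, and their mirrors lie in
$D_0$. So the path contains one of them, and we insert $D_0$ there.
\end{proof}

\begin{proposition}\label{evenbin}
$N(a,b)$ is laceable for even $a,b\ge4$.
\end{proposition}

\begin{proof}
Partition $N(S)$ into $B=\W{01}\W{0^{a-1}1^{b-1}}$, $D_0=00\,N(a-2,b)$ and
$D_1=11\,N(a,b-2)$. The words of $D_1$ that start with $110$ are attached
to $B$ by $\sigma_1$.

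We first show that every vertex and every opposite pair of $D_1$ has an
escape; the block $D_0$ is symmetric. For $b\ge6$ the block is laceable,
and we argue as in Lemma~\ref{blocks} with the face of words starting
$110$. For $b=4$ omit the prefix $11$. Then $N(a,2)$ consists of
$00\,N(a-2,2)$ and the ladder with sides
\[
f_j=10^j10^{a-j},\qquad g_j=010^{j-1}10^{a-j}\qquad(1\le j\le a).
\]
A Hamiltonian cycle of $00\,N(a-2,2)$ contains the mirror of $g_{a-1}g_a$,
since $0010^{a-2}1$ has degree $2$ there. Stitching it onto the perimeter
of the ladder gives a cycle with rim $f_1\cdots f_a$. The same construction
works without the first two rungs, so Lemma~\ref{rim}(a) applies.

Mark the words $v_1=101^{b-1}0^{a-1}$ and $u_1=011^{b-2}010^{a-2}$. Mark
also the words $v_0,u_0$ obtained by exchanging the colors and $a,b$. All
four are odd. Their reversals start with $00$ or $11$ and so are unmarked.
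We may therefore assume that neither terminal is marked.

Let the terminals in $D_0\cup D_1$ escape to $B$, giving opposite words
$s',t'\in B$. Exits start with $101$ or $010$, so neither $s'$ nor $t'$ is
$u_0$ or $u_1$. The base of $B$ has a Hamiltonian path by
Theorem~\ref{binary}, and the rungs over its two cut vertices contain $u_0$
and $u_1$. So Lemma~\ref{trace} gives a Hamiltonian $s'$--$t'$ path of $B$.

If $D_c$ is still uncovered, then $v_c$ is not an end of this path. It has
degree $2$ in $B$, so the path contains its non-rung edge. The mirror of
that edge is at $\sigma_1(v_c)$, which has degree $2$ in $D_c$. It
therefore lies on a Hamiltonian cycle of $D_c$, which we stitch on.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{proposition}[The exceptions]\label{neg}
If $S$ has arity at least $2$, is not good, and is not $(1,1)$, $(2,1)$ or
$(2,2)$, then $N(S)$ is not laceable.
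\end{proposition}

\begin{proof}
A laceable graph with at least four vertices is Hamiltonian. So
Theorem~\ref{binary} settles the binary signatures with an odd
multiplicity.

Deleting the ends of a Hamiltonian path leaves a connected graph. For
$S=(a,2)$ with $a\ge4$ even, the opposite words $\W{01}010^{a-2}$ separate
$\W{01}10^{a-1}$ from the rest of $N(S)$. For $S=(a,1,1)$, the opposite
words $0^{a-1}102$ and $0^{a-1}201$ separate $0^a\W{12}$ from the rest.

For $S=(a,2,1)$, the word $s=1210^a$ has two neighbors of degree $2$,
namely $1120^a$ and $2110^a$. A Hamiltonian path that starts at $s$ must
end at one of them.

For $S=(a,2,2)$ with $a$ odd, let $s=0^a1212$, and let $X$ consist of the
four words $0^aw$ with $w\in\{1122,1221,2112,2211\}$. They are pairwise
non-adjacent, and each has at most one neighbor other than $s$ and
$0^a2121$. A Hamiltonian path that starts at $s$ therefore has at most
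$4+1+2=7$ edges at $X$. So it must end in $X$.

In the last two cases there are further words opposite to $s$.
\end{proof}

\begin{theorem}[Classification]\label{main}
Let $S$ have arity at least $2$. Then $N(S)$ is Hamilton-laceable if and
only if $S$ is good or is one of $(1,1)$, $(2,1)$, $(2,2)$.
\end{theorem}

\begin{proof}
The three small graphs are two single edges and a $4$-cycle. Necessity is
Proposition~\ref{neg}. For good $S$ use induction on the length and then on
the arity.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Arity $2$ is Proposition~\ref{evenbin}.
\item Arity $3$ with a singleton is Proposition~\ref{ab1}.
\item Arity at least $4$ with a singleton is Proposition~\ref{last}(a) if
at most one multiplicity is odd. Otherwise it is one of
Propositions~\ref{merge}, \ref{a111} and~\ref{2211}.
\item Arity at least $3$ without a singleton is Proposition~\ref{twoodd}
or~\ref{a32} if exactly two multiplicities are odd. Otherwise it is
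Proposition~\ref{last}(b) or~\ref{a22}.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}[Lehmer paths with prescribed ends]\label{cor}
Let $S$ be good, with $M$ words of which $x$ are stutters.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every edge of $N(S)$ lies on a Hamiltonian cycle of $N(S)$.
\item For opposite non-stutters $u,v$, a longest $u$--$v$ path in $G(S)$
has exactly $M-x$ vertices.
\item For such $u,v$ there is a Lehmer path from $u$ to $v$ whose spur tips
are exactly the stutters. It has $M+x-1$ steps, and no walk from $u$ to $v$
through all words is shorter.
\item From any stutter to any even non-stutter there is a Lehmer path with
$x-1$ spurs. It has $M+x-2$ steps, and no walk through all words is
shorter.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Theorem~\ref{main} for adjacent terminals. There are $(M-x)/2$
odd words and $(M+x)/2$ even words, and every walk alternates between the
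two classes. This gives the upper bound in (b) and the lower bounds in (c)
and (d). Every stutter has a neighbor, which is an odd non-stutter, and no
word is adjacent to two stutters \cite[\S2.2]{v26}. So the stutters can be
attached as spurs to a Hamiltonian path of $N(S)$ with the prescribed ends.
In (d), first step from the given stutter to one of its neighbors.
\end{proof}

\section{Conclusion}

For all good signatures, parity is the only restriction on the ends of a
Hamiltonian path of $N(S)$. Together with \cite{v26}, this shows that
$N(S)$ is Hamiltonian but not laceable exactly for $(2k,2)$ with $k\ge2$,
for $(a,1,1)$ with $a$ odd, for $(a,2,1)$ with $a\ge2$, and for $(a,2,2)$
with $a$ odd. In each of these families the obstruction involves only a few
words next to a sorted word.

\subsection{Future work}

\begin{itemize}
\item \emph{The exceptional families.} We have not determined which pairs
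of words are joined by Hamiltonian paths when $N(S)$ is not laceable.
\item \emph{Ends of equal parity.} Corollary~\ref{cor} leaves open the
length of a longest path of $G(S)$ between two words of the same parity.
\end{itemize}

\end{document}
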